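# Optimal Inputs of Gaussian Channels with MMSE Disturbance and Power Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interference that a transmitter causes at an unintended receiver can be measured by the minimum mean-square error (MMSE) with which that receiver estimates the signal. This paper studies the maximum mutual information of a Gaussian channel under a power constraint and such a disturbance constraint. The problem is not convex. Shamai, and Bustin and Shamai, conjectured that the optimal scalar input is discrete. We prove the conjecture at all signal-to-noise ratios (SNRs) and for any finite number of MMSE constraints. Unless the full-power Gaussian input is feasible, every optimal input is discrete, with finitely many mass points in each bounded interval. Discreteness cannot be strengthened to finiteness: with one constraint, if the intended receiver is at least as strong as the unintended one, no symmetric finite constellation is optimal, and at most SNRs no finite constellation is. Finally, for each fixed block length, we determine the optimal rate up to a vanishing term at high SNR and small normalized disturbance $\eta$. The loss relative to infinite block length is $\frac12\log\log(1/\eta)$ plus a constant determined by the densest sphere packing.

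**Index Terms.** Disturbance constraint, discrete input, Gaussian channel, MMSE, mutual information, sphere packing.

## I. Introduction

A receiver that cannot decode an interfering signal may still estimate it and subtract the estimate. The power that remains is the MMSE. Bustin and Shamai [1] asked how much information a transmitter can deliver to its own receiver while keeping this residual small at other receivers. They solved the problem in the limit of infinite block length, where Gaussian superposition codes are optimal.

At finite block length the problem is different, because the MMSE constraint does not single-letterize. For block length one, Shamai's Shannon Lecture [2, Sec. VI.3] and [1, Sec. VIII] conjectured that the optimal input is discrete. Dytso, Bustin, Tuninetti, Devroye, Poor and Shamai [3] named this the *max-I problem* and restated the conjecture. They proved an upper bound for every block length. For scalar inputs, they approached that bound to within $O(\log\log(1/\mathrm{MMSE}))$ using *mixed inputs*, which are sums of a discrete and an independent Gaussian variable. To our knowledge, both the conjecture and the necessity of the double logarithm have remained open.

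The standard method for proving discreteness is due to Smith [4]. It applies the identity theorem to an optimality condition. Chan, Hranilovic and Kschischang [5] developed the method for conditionally Gaussian channels. Ozel, Ekrem and Ulukus [6] treated the amplitude-limited wiretap channel, which involves two noise levels. For unbounded inputs with a duty cycle constraint, Zhang, Li and Guo [7] showed that an accumulation point of the support would force the input to be Gaussian, which their constraint excludes.

These are all convex problems. The MMSE is concave in the input distribution [8], so an upper bound on it defines a set that need not be convex. Moreover, Gaussian inputs of reduced power are feasible here, and they can satisfy the first-order optimality condition.

We address the first difficulty by freezing the estimators at the unintended receivers, which gives a convex subset of the feasible set. We then analyze the resulting condition at the complex zeros of an output density. For the second difficulty, we show that unused power can always be spent profitably on a rare, distant mass point.

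Section II describes the model, and Section III states the results. Section IV proves the conjecture. Section V treats finite constellations, and Section VI derives the asymptotic rate at fixed block length.

## II. System Model

Let $X\in\mathbb R^n$ have distribution $\mu$ and finite second moment. An observation at SNR $s$ is $Y=X+Z/\sqrt s$, where $Z$ is an independent standard Gaussian vector. Define
$$
I(\mu,s)=\frac1n I(X;Y),\qquad \operatorname{mmse}(\mu,s)=\frac1n\,\mathsf E\,\big|X-\mathsf E[X|Y]\big|^2 .
$$
Logarithms are natural, $Q$ is the standard Gaussian tail function, and $\delta_x$ is the unit mass at $x$.

The intended receiver has SNR $s>0$, and the unintended receiver has SNR $s_0>0$. For $0<\beta<1$, the max-I problem is
$$
C_n=\sup\Big\{I(\mu,s):\ \mathsf E|X|^2\le n,\ \ \operatorname{mmse}(\mu,s_0)\le\frac{\beta}{1+\beta s_0}\Big\}.\tag{1}
$$
The endpoints are trivial: $\beta=0$ forces a constant input, and $\beta=1$ admits the standard Gaussian input.

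It is often convenient to multiply $X$ by $\sqrt{s_0}$. With
$$
P=s_0,\qquad \kappa=\frac{s}{s_0},\qquad \eta=\frac{\beta s_0}{1+\beta s_0},
$$
problem (1) becomes
$$
C_n=\sup\big\{I(\mu,\kappa):\ \mathsf E|X|^2\le nP,\ \ \operatorname{mmse}(\mu,1)\le\eta\big\}.\tag{2}
$$
Thus $\eta$ is the permitted ratio of residual interference to noise. The condition $\beta<1$ reads $P>P_0:=\eta/(1-\eta)$.

We use the following standard facts. The MMSE is nonincreasing in the SNR, and the I-MMSE relation [9] states that
$$
I(\mu,s)=\frac12\int_0^s\operatorname{mmse}(\mu,u)\,du.\tag{3}
$$
If the variance per dimension is $v$, then
$$
\operatorname{mmse}(\mu,s)\le\frac{v}{1+sv},\qquad I(\mu,s)\le\frac12\log(1+sv),\tag{4}
$$
with equality exactly for white Gaussian inputs. Two observations with independent noises at SNRs $s$ and $s'$ are equivalent to one at SNR $s+s'$.

For $\kappa\ge1$, the chain rule, (4) and Jensen's inequality therefore give
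$$
I(\mu,\kappa)\le I(\mu,1)+\frac12\log\big(1+(\kappa-1)\operatorname{mmse}(\mu,1)\big).\tag{5}
$$
In particular,
$$
C_n\le C_\infty:=\frac12\log(1+P)+\frac12\log\big(1+(\kappa-1)\eta\big).\tag{6}
$$
It is shown in [1] that $C_n\to C_\infty$ as $n\to\infty$.

## III. Main Results

### A. The Case of Scalar Inputs

The first result allows several unintended receivers. Let $s_1,\dots,s_K>0$ be distinct, and let $m_1,\dots,m_K>0$. Consider the set of distributions on $\mathbb R$
$$
\Lambda=\big\{\mu:\ \mathsf E X^2\le1,\ \ \operatorname{mmse}(\mu,s_k)\le m_k\text{ for }k=1,\dots,K\big\}.
$$

**Theorem 1.** *Suppose that $m_k<1/(1+s_k)$ for some $k$, that is, $\mathcal N(0,1)\notin\Lambda$. For every $s>0$:*

*a) the supremum of $I(\mu,s)$ over $\Lambda$ is attained;*

*b) every maximizer has mean zero and variance one;*

*c) the support of every maximizer has finitely many points in each bounded interval. In particular, every maximizer is discrete.*

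The case $K=1$ is the conjecture of [1], [2]. No ordering of the SNRs is assumed. The theorem also shows that a mixed input with a nondegenerate Gaussian part is never optimal.

**Theorem 2.** *Consider problem (2) with $n=1$, $\kappa\ge1$, $0<\eta<1$ and $P>P_0$.*

*a) No finitely supported input that is symmetric about zero is optimal.*

*b) Fix $\kappa$ and $\eta$. The set of $P\in(P_0,S]$ for which some finitely supported input is optimal has outer Lebesgue measure at most $\log(1+S)$.*

Property (a) excludes pulse-amplitude modulation of every finite order, with any symmetric shaping of its points and probabilities. By Property (b), for all $P$ outside a set of density zero, every optimal input has infinitely many mass points.

### B. The Case of Fixed Block Length

Let $N(L)$ be the largest number of points in $[0,L]^n$ with pairwise distances at least one. The limit
$$
\nu_n=\lim_{L\to\infty}N(L)/L^n
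$$
is the number of centers per unit volume in a densest packing of balls of unit diameter. For example, $\nu_1=1$ and $\nu_2=2/\sqrt3$.

**Theorem 3.** *Fix $n\ge1$. As $\eta\to0$ and $P/\log(1/\eta)\to\infty$,*
$$
C_n=C_\infty-\frac12\log\log\frac1\eta+\frac12\log\frac{\pi e}{4}+\frac1n\log\nu_n+o(1),\tag{7}
$$
*uniformly in $\kappa\ge1$.*

For instance, suppose that the MMSE threshold in (1) is $s_0^{-c}$ with $c>1$ fixed, and let $s_0\to\infty$. Then
$$
C_\infty-C_1=\frac12\log\log(1/\mathrm{MMSE})+O(1).
$$
Hence no scalar input can avoid the double logarithm in the achievable rate of [3].

## IV. Proof of Theorem 1 (Discreteness)

For $t>0$, let $\phi_t$ be the $\mathcal N(0,t)$ density and write $G_tf=\phi_t*f$. For an input with $\mathsf EX^2\le1$, put
$$
p_t=\phi_t*\mu,\qquad \ell_t=\log p_t,\qquad
W_t=2\ell_t''+(\ell_t')^2=2\frac{p_t''}{p_t}-\Big(\frac{p_t'}{p_t}\Big)^2 .
$$
The conditional mean of $X$ given $Y=X+\sqrt t\,Z=y$ is
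$$
e_t(y)=y+t\ell_t'(y).
$$

**Lemma 1.** *On the real line, $\ell_t'=O(1+|y|)$, and $\ell_t$, $\ell_t''$ and $W_t$ are $O(1+y^2)$. The constants depend only on $t$. Moreover, $p_t$ extends to an entire function of order at most two.*

*Proof.* Let $w(y)=\mathsf E[(X-y)^2\,|\,Y=y]$. Two applications of Jensen's inequality give
$$
0\le\frac{w(y)}{2t}\le\log\mathsf E\big[e^{(X-y)^2/(2t)}\,\big|\,Y=y\big]
=-\log\big(\sqrt{2\pi t}\,p_t(y)\big)\le\frac{\mathsf E(X-y)^2}{2t}\le\frac{1+y^2}{t}.
$$
The real bounds follow because $(t\ell_t')^2\le w$ and $t^2p_t''/p_t=w-t$. The last claim follows from the bound $|\phi_t(z-x)|\le(2\pi t)^{-1/2}e^{(\operatorname{Im}z)^2/(2t)}$ for real $x$. ∎

### A. Existence of a Maximizer

We need the weak continuity of the MMSE on $\{\mu:\mathsf EX^2\le1\}$. This is known [8], and we include a short proof. Since $\sqrt t\,\ell_t'(Y)=-\mathsf E[Z|Y]$,
$$
\operatorname{mmse}(\mu,1/t)=t-t^2\int p_t(\ell_t')^2\,dy.
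$$
Under weak convergence of the input, $p_t$ and $p_t'$ converge pointwise. By Lemma 1 and bounded convergence, the integral over $[-R,R]$ converges. The remainder is uniformly small, because
$$
t\int_{|y|>R}p_t(\ell_t')^2\,dy\le\mathsf E\big[Z^2\,1_{\{|Y|>R\}}\big]\le\frac{\sqrt{3(1+t)}}{R}.
$$

Thus the MMSE is weakly continuous, and by (3) and bounded convergence so is $I(\cdot,s)$. The set $\{\mu:\mathsf EX^2\le1\}$ is tight and weakly closed. Hence $\Lambda$ is weakly compact. It contains $\delta_0$, so Property (a) follows.

### B. Tightness of the Power Constraint

Rare mass points of large amplitude are familiar from flash signaling [10]. The next lemma bounds the information that they carry.

**Lemma 2.** *Let $\mu'=(1-\sum_j\varepsilon_j)\mu+\sum_j\varepsilon_j\delta_{x_j}$ be a finite mixture. Let $Y$ be its output at SNR $s$, and let $E_j$ be events determined by $Y$. Then*
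$$
I(\mu',s)\ge\Big(1-\sum_j\varepsilon_j\Big)I(\mu,s)
+\sum_j\varepsilon_j\Big(\mathsf P(E_j\,|\,X=x_j)\log\frac1{\mathsf P(E_j)}-\log2\Big).
$$

*Proof.* Let $B$ label the mixture component. Then $I(X;Y)=I(X;Y|B)+I(B;Y)$, and $I(X;Y|B)$ is the first term on the right. Also,
$$
I(B;Y)\ge\sum_j\varepsilon_jD(P_{Y|X=x_j}\|P_Y).
$$
Apply data processing to each divergence, using the indicator of $E_j$. ∎

Suppose that a maximizer $\mu$ has variance $1-\Delta$ with $\Delta>0$. Translation changes neither information nor MMSE, so we may assume that its mean is zero. For large $x$, put
$$
\varepsilon=\Delta/x^2,\qquad \mu'=(1-\varepsilon)\mu+\varepsilon\delta_x .
$$
This input satisfies the power constraint.

To check the $k$th MMSE constraint, let $T=Z/\sqrt{s_k}$ and $Y=X+T$. Choose $R$ with $\mathsf E[T^21_{\{|T|>R\}}]\le m_k/2$. For $x>2R$, use the estimator
$$
\tilde e(y)=\begin{cases}
e_{1/s_k}(y),& y<x/2,\\
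x,&|y-x|\le R,\\
y,&\text{otherwise},
\end{cases}
$$
where $e_{1/s_k}$ is the conditional mean under $\mu$.

When $X\sim\mu$, the mean-square error is at most
$$
m_k+\mathsf E\big[(|T|+R)^2\,1_{\{Y\ge x/2\}}\big]=m_k+o(x^{-2}),
$$
because $(|T|+R)^2Y^2$ is integrable.

When $X=x$, the error equals $T1_{\{|T|>R\}}$ unless $T<-x/2$. On the latter event, it is $O(1+|T|)$ uniformly in $x$, by Lemma 1. So the mean-square error is at most $m_k/2+o(1)$.

Altogether,
$$
\operatorname{mmse}(\mu',s_k)\le(1-\varepsilon)m_k+\varepsilon m_k/2+o(\varepsilon),
$$
so $\mu'\in\Lambda$ for large $x$.

Now apply Lemma 2 at SNR $s$ with $E=\{Y\ge x/2\}$. Here $\mathsf P(E)=\varepsilon+o(\varepsilon)$ and $\mathsf P(E|X=x)\to1$. Hence
$$
I(\mu',s)\ge I(\mu,s)+(1-o(1))\,\varepsilon\log(1/\varepsilon),
$$
contradicting optimality. The variance of every maximizer is therefore one. The power constraint then forces its mean to be zero, which proves Property (b).

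### C. A Necessary Condition

Fix a maximizer $\mu$. Put $a=1/s$ and $t_k=1/s_k$, and define
$$
i(x)=D\big(\phi_a(\cdot-x)\,\|\,p_a\big)=-\tfrac12\log(2\pi ea)-G_a\ell_a(x),\tag{8}
$$
$$
r_k(x)=\mathsf E\big(e_{t_k}(x+\sqrt{t_k}\,Z)-x\big)^2=t_k+t_k^2\,G_{t_k}W_{t_k}(x).\tag{9}
$$
The last equality is Stein's risk identity [11]. It follows by expanding the square and integrating by parts, as Lemma 1 permits. These functions are continuous and $O(1+x^2)$, and
$$
\int i\,d\mu=I(\mu,s),\qquad\int r_k\,d\mu=\operatorname{mmse}(\mu,s_k).
$$

**Lemma 3.** *There are $\lambda_0,\dots,\lambda_K,\gamma\ge0$, with $\lambda_0,\dots,\lambda_K$ not all zero, such that*
$$
F(x):=\lambda_0\big(i(x)-I(\mu,s)\big)+\sum_{k=1}^K\lambda_k\big(m_k-r_k(x)\big)+\gamma(1-x^2)
$$
*is nonpositive on $\mathbb R$ and vanishes on the support of $\mu$.*

*Proof.* Let $\omega$ be any distribution with finite second moment, and put $\mu_\theta=(1-\theta)\mu+\theta\omega$. Keeping the estimators that are optimal for $\mu$ gives
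$$
\operatorname{mmse}(\mu_\theta,s_k)\le(1-\theta)m_k+\theta\int r_k\,d\omega.\tag{10}
$$

We also use the directional derivative of mutual information, as in [7, Lemma 3]:
$$
I(\mu_\theta,s)=I(\mu,s)+\theta\Big(\int i\,d\omega-I(\mu,s)\Big)+o(\theta).\tag{11}
$$
Indeed, with $q=\phi_a*\omega$ and $g(u)=u\log u-u+1$, the remainder is exactly
$$
-\int p_a\,g\big(1+\theta(q/p_a-1)\big)\,dy.
$$
By convexity, the integrand divided by $\theta$ decreases to zero as $\theta\downarrow0$. At $\theta=1$, its integral is $D(q\|p_a)<\infty$. Dominated convergence gives (11).

As $\omega$ varies, the vectors
$$
\Big(\int i\,d\omega-I(\mu,s),\ \ \Big(m_k-\int r_k\,d\omega\Big)_{k=1}^K,\ \ 1-\int x^2\,d\omega\Big)
$$
form a convex subset of $\mathbb R^{K+2}$. By (10), (11) and optimality, this set misses the open positive orthant. A separating hyperplane gives a nonzero vector $(\lambda_0,\dots,\lambda_K,\gamma)\ge0$ with $\int F\,d\omega\le0$ for all $\omega$. Taking $\omega=\delta_x$ shows that $F\le0$.

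Feasibility gives $\int F\,d\mu\ge0$, so the continuous function $F$ vanishes on the support of $\mu$. If all of $\lambda_0,\dots,\lambda_K$ were zero, then $F(0)=\gamma>0$, which is impossible. ∎

The lemma allows $\lambda_0=0$, so no constraint qualification is needed.

### D. Discreteness of the Maximizer

**Lemma 4.** *Let $t>0$ and $(\alpha,\alpha')\in\mathbb R^2\setminus\{(0,0)\}$. If $\alpha\ell_t+\alpha'W_t$ extends to an entire function, then $\mu$ is Gaussian or a point mass.*

*Proof.* We drop the subscript $t$. It suffices to show that $p$ is a Gaussian density, since the claim then follows by dividing characteristic functions. Note that $W=2p''/p-(p'/p)^2$ is meromorphic on $\mathbb C$.

*Case $\alpha\ne0$.* By differentiation and the identity theorem, $\alpha p'/p+\alpha'W'$ is entire. The derivative of a meromorphic function has zero residue at every pole. At a zero of $p$ of multiplicity $j$, the residue of $\alpha p'/p+\alpha'W'$ would therefore be $\alpha j\ne0$. So $p$ has no zeros. By Lemma 1 and Hadamard's factorization theorem, $p$ is the exponential of a polynomial of degree at most two. Being a probability density, it is Gaussian.

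*Case $\alpha=0$.* Now $W$ is entire. For a meromorphic function $f$, write
$$
\mathfrak m(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{\mathrm i\vartheta})|\,d\vartheta.
$$
We use two facts from Nevanlinna theory [12, Chs. 1–2]. A nonconstant entire function $f$ of finite order satisfies $\mathfrak m(r,f'/f)=O(\log r)$. An entire function $f$ with $\mathfrak m(r,f)=O(\log r)$ is a polynomial.

Apply the first fact to $p$ and $p'$, and write $p''/p=(p''/p')(p'/p)$. This gives $\mathfrak m(r,W)=O(\log r)$, so $W$ is a polynomial. By Lemma 1, its degree is at most two.

On the real line, make the classical substitution $\psi=\sqrt p$. Then $\psi$ is positive and square integrable, and
$$
4\psi''=W\psi.
$$
If $W$ were negative on a half-line, $\psi$ would be positive and concave there. If $W$ were a nonnegative constant, $\psi$ would be positive and convex on $\mathbb R$. Both possibilities contradict square integrability. Hence $W(y)=4b^2(y-y_0)^2+c$ for some $b>0$ and real $y_0,c$.

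With $\psi_0(y)=e^{-b(y-y_0)^2/2}$, we obtain
$$
(\psi'\psi_0-\psi\psi_0')'=(b+c/4)\,\psi\psi_0 .
$$
The Wronskian is therefore monotone. It tends to zero at both ends of the line, since $\psi$ is bounded and $\psi'=\psi\ell'/2=O(1+|y|)$. So it vanishes identically. Thus $\psi$ is a multiple of $\psi_0$, and $p$ is Gaussian. ∎

We now prove Property (c). The extension and deconvolution steps are those of [5] and [7, Sec. IV]. If $f$ is continuous and of polynomial growth, then $G_tf$ is entire, because its defining integral converges locally uniformly on $\mathbb C$. Moreover, $G_tf=0$ implies $f=0$. Indeed, it gives $e^{-t\xi^2/2}\hat f=0$ as a distribution, and the Gaussian factor never vanishes.

By (8) and (9), $F$ is entire. Suppose that the support of $\mu$ has a finite accumulation point. Then $F\equiv0$ by Lemma 3 and the identity theorem. In other words,
$$
\lambda_0G_a\ell_a+\sum_{k=1}^K\lambda_kt_k^2\,G_{t_k}W_{t_k}=q_0
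$$
for a polynomial $q_0$ of degree at most two.

Discard terms with zero coefficients, and group terms with the same noise variance. This gives
$$
\sum_{u\in\mathcal T}G_uf_u=q_0,\qquad f_u=\alpha_u\ell_u+\alpha_u'W_u,\quad(\alpha_u,\alpha_u')\ne(0,0).
$$
The finite set $\mathcal T$ is nonempty by Lemma 3. Let $t=\min\mathcal T$. Since $G_u=G_tG_{u-t}$ for $u>t$, and $q_0=G_t(q_0-tq_0''/2)$, we can cancel $G_t$:
$$
f_t=q_0-\frac t2q_0''-\sum_{u\in\mathcal T,\ u>t}G_{u-t}f_u .
$$

The right side is entire. By Lemma 4, $\mu$ is Gaussian or a point mass. Property (b) then forces $\mu=\mathcal N(0,1)$, which is infeasible. This contradiction proves Theorem 1. ∎

## V. Proof of Theorem 2 (Finite Constellations)

We use the normalization (2). By Theorem 1, an optimal input has variance $P$. It is therefore nonconstant, and its MMSE is positive.

### A. Adding Distant Mass Points

We add two kinds of mass points. The first is detected by both receivers and consumes only power. The second need only be detected by the intended receiver, and it may also consume MMSE.

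**Lemma 5.** *Fix $A,m_*>0$, $\kappa\ge1$ and $0<\rho<1$. Let $\mu$ be supported in $[-A,A]$, with $\operatorname{mmse}(\mu,1)\ge m_*$. For all sufficiently small $u_1>0$ and $u_2\ge0$, there is a distribution $\mu'$ such that*
$$
\begin{aligned}
\mathsf E_{\mu'}X^2&\le\mathsf E_\mu X^2+u_1+u_2,\\
\operatorname{mmse}(\mu',1)&\le\operatorname{mmse}(\mu,1)+(1+o(1))u_2,\\
I(\mu',\kappa)&\ge I(\mu,\kappa)+\tfrac\rho2(u_1+\kappa u_2)-o(u_1+u_2).
\end{aligned}
$$
*The estimates are uniform in $\mu$ as $u_1+u_2\to0$.*

*Proof.* Choose large $x_1,x_2$ such that
$$
\varepsilon_1=e^{-\rho x_1^2/2},\qquad\varepsilon_2=e^{-\rho\kappa x_2^2/2},\qquad\varepsilon_jx_j^2=u_j.
$$
Put
$$
\mu'=(1-\varepsilon_1-\varepsilon_2)\mu+\varepsilon_1\delta_{x_1}+\varepsilon_2\delta_{-x_2},
$$
omitting the second point if $u_2=0$. The power bound is immediate.

Fix $\tau\in(\sqrt\rho,1)$. At SNR one, estimate $X$ by $x_1$ if $Y>\tau x_1$. Otherwise use the conditional mean under $\mu$, which lies in $[-A,A]$. The three components of $\mu'$ contribute at most the following amounts to the mean-square error:
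$$
\begin{aligned}
&(1-\varepsilon_1)\operatorname{mmse}(\mu,1)+(x_1+A)^2Q(\tau x_1-A),\\
&\varepsilon_1(x_1+A)^2Q\big((1-\tau)x_1\big),\\
&\varepsilon_2\big[(x_2+A)^2+(x_1+x_2)^2Q\big(\tau(x_1+x_2)\big)\big].
\end{aligned}
$$
Since $\tau^2>\rho$, the first two amounts sum to $(1-\varepsilon_1)\operatorname{mmse}(\mu,1)+o(\varepsilon_1)$. This is eventually at most $\operatorname{mmse}(\mu,1)$. The third amount is $(1+o(1))u_2$.

At SNR $\kappa$, apply Lemma 2 with $E_1=\{Y>\tau x_1\}$ and $E_2=\{Y<-\tau x_2\}$. Each event has conditional probability tending to one given its mass point. Also, for large $x_j$,
$$
\mathsf P(E_j)\le\varepsilon_j+Q\big(\sqrt\kappa(\tau x_j-A)\big)\le2\varepsilon_j .
$$
The information bound follows from $\varepsilon_j=o(u_j)$ and
$$
\varepsilon_1\log\frac1{\varepsilon_1}=\frac{\rho u_1}2,\qquad
\varepsilon_2\log\frac1{\varepsilon_2}=\frac{\rho\kappa u_2}2.\qquad∎
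$$

### B. Symmetric Constellations

Suppose that $\mu$ is optimal, symmetric and finitely supported. Put $m=\operatorname{mmse}(\mu,1)$, so that $0<m<P$. We first release some power and MMSE by conditioning on a weak observation. This operation is the one used in stochastic localization [13].

For $0\le t\le1/2$ and $y\in\mathbb R$, let $X'$ have masses proportional to $e^{yx-tx^2/2}\mu(\{x\})$. Let $\mu_{t,y}$ be the law of $\sqrt{1-t}\,(X'-\mathsf EX')$. All these laws are supported in one bounded interval.

Let $f(t,y)$ denote any of
$$
\operatorname{Var}(\mu_{t,y}),\qquad\operatorname{mmse}(\mu_{t,y},1),\qquad I(\mu_{t,y},\kappa).
$$
This function is bounded, and it is even in $y$ by symmetry. It is smooth near $(0,0)$, by differentiation under the integral sign with respect to finitely many locations and positive masses. Consequently, on $[0,1/2]\times\mathbb R$,
$$
f(t,y)=f(0,0)+c_1t+c_2y^2+O(t^2+y^4).
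$$

Let $U=tX+\sqrt t\,Z$ with $X\sim\mu$. Since $\mathsf EU^2=t+O(t^2)$ and $\mathsf EU^4=O(t^2)$,
$$
f(t,\sqrt t)=\mathsf Ef(t,U)+O(t^2).\tag{12}
$$

Now $U$ is an observation at SNR $t$, and the law of $X$ given $U=y$ is the law of $X'$. Observing the rescaled variable at SNR $\sigma$, together with $U$, amounts to observing $X$ at SNR $t+\sigma(1-t)$. Hence
$$
\begin{aligned}
\mathsf E\operatorname{Var}(\mu_{t,U})&=(1-t)\operatorname{mmse}(\mu,t)\le P-t(P+P^2)+O(t^2),\\
\mathsf E\operatorname{mmse}(\mu_{t,U},1)&=(1-t)m,\\
\mathsf E\,I(\mu_{t,U},\kappa)&=I\big(\mu,\kappa-(\kappa-1)t\big)-I(\mu,t)\\
&\ge I(\mu,\kappa)-\tfrac t2\big(P+(\kappa-1)m\big).
\end{aligned}
$$
The inequalities use (3), (4), and the bound $\operatorname{mmse}(\mu,u)\le m$ for $u\ge1$. By (12), the single distribution $\mu_{t,\sqrt t}$ satisfies the same estimates up to $O(t^2)$.

Apply Lemma 5 to this distribution, with
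$$
u_1=\rho t(P+P^2-m),\qquad u_2=\rho tm.
$$
Since $\rho<1$, the resulting input has power at most $P$ and MMSE at most $m\le\eta$ for small $t$. Its information exceeds $I(\mu,\kappa)$ by at least
$$
\frac t2\Big[\rho^2\big(P+P^2+(\kappa-1)m\big)-\big(P+(\kappa-1)m\big)\Big]-o(t).
$$
The bracket is positive when $\rho$ is close to one. This contradicts optimality and proves Property (a).

### C. Arbitrary Constellations

Fix $\kappa$ and $\eta$, and write $C(P)$ for the value of (2). This function is nondecreasing, so it is differentiable almost everywhere.

Suppose that a finitely supported input is optimal at $P$. Lemma 5 with $u_2=0$ gives
$$
C(P+u)\ge C(P)+\rho u/2-o(u)
$$
for every $\rho<1$. Thus $C'(P)\ge1/2$ if the derivative exists. The set in Property (b) therefore has outer measure at most
$$
2\int_{P_0}^SC'(P)\,dP\le2\big(C(S)-C(P_0)\big).
$$
The input $\mathcal N(0,P_0)$ is feasible at $P_0$, so
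$$
C(P_0)\ge\tfrac12\log(1+\kappa P_0)\ge\tfrac12\log\big(1+(\kappa-1)\eta\big).
$$
Together with (6), this gives $2(C(S)-C(P_0))\le\log(1+S)$. Theorem 2 follows. ∎

## VI. Proof of Theorem 3 (Fixed Block Length)

Put $d_0=\sqrt{8\log(1/\eta)}$. The hypotheses say that $d_0\to\infty$ and $d_0^2/P\to0$. By (6), the claim is equivalent to
$$
C_n=\frac12\log\frac{2\pi eP}{d_0^2}+\frac1n\log\nu_n+\frac12\log\big(1+(\kappa-1)\eta\big)+o(1).\tag{13}
$$

The scale $d_0$ reflects the known high-SNR exponent $d^2/8$ of a constellation with minimum distance $d$ [14], [15]. Feasible inputs need not have a positive minimum distance, however. The converse must first extract a packing from an arbitrary feasible input.

In both parts of the proof, we fix $\zeta\in(0,1)$ and $L\ge1$. The error terms may depend on $n$, $\zeta$ and $L$, but not on $\kappa$ or the input.

### A. Converse

Let $\mu$ be feasible in (2), and put $d=(1-\zeta)d_0$. We may assume that $d>2\zeta$.

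**Lemma 6.** *There is a measure $\mu_{\rm g}\le\mu$ of total mass $1-\theta$, where*
$$
\theta\le\frac{4n\eta}{\zeta^2Q(d/2)},\tag{14}
$$
*such that no two points of its support are at a distance in $(\zeta,d)$.*

*Proof.* Consider finite measures $\Pi$ supported on
$$
\{(x,x'):\zeta\le|x-x'|\le d\}
$$
whose marginals satisfy $\Pi_1+\Pi_2\le\mu$. This family is nonempty, bounded in mass, tight and weakly closed. It therefore contains a measure $\Pi$ of maximum mass. Put $\mu_{\rm g}=\mu-\Pi_1-\Pi_2$, so that $\theta$ is twice the mass of $\Pi$.

Suppose that two support points of $\mu_{\rm g}$ are at a distance in $(\zeta,d)$. For sufficiently small disjoint neighborhoods $O,O'$ of these points, we could add $\mu_{\rm g}|_O\otimes\mu_{\rm g}|_{O'}$ to $\Pi$ and remain in the family. This contradicts maximality.

To prove (14), generate $X$ as follows. With probability $1-\theta$, set $B=0$ and draw $X$ from the normalization of $\mu_{\rm g}$. Otherwise set $B=1$, draw a pair from the normalization of $\Pi$, and choose one of its two points uniformly.

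Reveal $B$ and the pair to the estimator. For an equiprobable pair at distance $r$, every test errs with probability at least $Q(r/2)$. Hence every estimator has error at least $r/2$ with probability at least $Q(r/2)$. Since side information cannot increase the MMSE,
$$
n\eta\ge\theta\,\frac{\zeta^2}{4}\,Q(d/2).\qquad∎
$$

Because $Q(d/2)=\eta^{(1-\zeta)^2+o(1)}$, inequality (14) gives $\theta\log d\to0$.

On the support of $\mu_{\rm g}$, being within distance $\zeta$ is an equivalence relation. Choose one representative from each class. The representatives have pairwise distances at least $d$. On $\{B=0\}$, let $V$ be the representative of $X$. Then $|X-V|\le\zeta$, so for $Y=X+Z$, (4) gives
$$
I(X;Y|B=0)\le H(V|B=0)+\zeta^2/2.
$$

Partition $\mathbb R^n$ into cubes of side $Ld$. Each contains at most $N(L)$ representatives. On $\{B=0\}$, let $\tilde X$ be uniform on the cube containing $V$. On $\{B=1\}$, let $\tilde X=Y$. With $h$ denoting differential entropy,
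$$
H(V|B=0)\le h(\tilde X|B=0)+\log\frac{N(L)}{(Ld)^n},\qquad
I(X;Y|B=1)\le h(\tilde X|B=1).
$$
It follows that
$$
nI(\mu,1)\le H(B)+h(\tilde X)+(1-\theta)\log\frac{N(L)}{(Ld)^n}+\frac{\zeta^2}2.
$$

Since $\mathsf E|\tilde X-X|^2=O(d^2)=o(P)$, we have $h(\tilde X)\le\frac n2\log(2\pi eP)+o(1)$. Also $H(B)\to0$. Therefore
$$
I(\mu,1)\le\frac12\log\frac{2\pi eP}{(1-\zeta)^2d_0^2}+\frac1n\log\frac{N(L)}{L^n}+\frac{\zeta^2}{2n}+o(1).
$$
Combine this with (5). After taking the limit in the theorem, let $\zeta\to0$ and $L\to\infty$. This proves the upper bound in (13).

### B. Achievability

We use a mixed input as in [3], with a shaped packing as its discrete part. Now put $d=(1+\zeta)d_0$ and $\eta'=(1-\zeta)\eta$.

Take $N(L)$ points in $[0,L]^n$ with pairwise distances at least one. Repeat them with period $L+1$ in each coordinate, and scale by $d$. The resulting set $\mathcal D$ has minimum distance at least $d$. Each period cube has side $(L+1)d$ and contains $N(L)$ points.

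Let $X_G\sim\mathcal N(0,(1-\zeta)P\,\mathbf I)$, and choose $V$ uniformly among the points of $\mathcal D$ in the cube containing $X_G$. The entropy of this cube is at least $h(X_G)$ minus the logarithm of its volume. Hence
$$
H(V)\ge\frac n2\log\big(2\pi e(1-\zeta)P\big)+\log\frac{N(L)}{((L+1)d)^n}.\tag{15}
$$

Let $X=V+V'$, where $V'\sim\mathcal N(0,\eta'\mathbf I)$ is independent of $V$, and let $\mu$ be the law of $X$. Since $|V-X_G|=O(d)$ and $d^2/P\to0$, the power constraint eventually holds.

Write $Y=X+Z=V+T$, where $T\sim\mathcal N(0,(1+\eta')\mathbf I)$. Let $\hat V$ be a point of $\mathcal D$ nearest to $Y$. Then $|\hat V-V|\le2|T|$, and $\hat V=V$ whenever $|T|<d/2$. Thus
$$
\mathsf E|\hat V-V|^2\le4\,\mathsf E\big[|T|^21_{\{|T|\ge d/2\}}\big]=\eta^{(1+\zeta)^2+o(1)}=o(\eta).
$$
By the triangle inequality in $L^2$, $\mathsf E|X-\hat V|^2\le n\eta'+o(\eta)$. So the MMSE constraint eventually holds as well.

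Next, order the points of $\mathcal D$ by their distance from $Y$, breaking ties by a fixed rule. Let $J$ be the rank of $V$. Comparing volumes gives $J\le(1+2|T|/d)^n$, and $J=1$ whenever $|T|<d/2$. Hence $\mathsf EJ\to1$.

The geometric law maximizes entropy among positive integer variables with a given mean. Since $Y$ and $J$ determine $V$, we obtain $H(V|Y)\le H(J)\to0$.

For $\kappa\ge1$, the chain rule and data processing now give
$$
nI(\mu,\kappa)\ge I(V;Y)+\frac n2\log(1+\kappa\eta')
=H(V)+\frac n2\log(1+\kappa\eta')-o(1).
$$
Finally,
$$
1+\kappa\eta'\ge(1-\zeta)\big(1+(\kappa-1)\eta\big).
$$
Insert (15), take the limit in the theorem, and then let $\zeta\to0$ and $L\to\infty$. This proves the lower bound in (13), uniformly in $\kappa\ge1$. ∎

## VII. Concluding Remarks

Whenever MMSE disturbance constraints exclude the full-power Gaussian input, every optimal scalar input is discrete and uses all of the available power. This settles the conjecture of [1], [2]. With a single unintended receiver that is no stronger than the intended one, the optimal alphabet is infinite outside a set of SNRs of density zero. At high SNR and small disturbance, the optimal rate at fixed block length is governed by sphere packing.

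Some finer questions remain. We have not determined whether an asymmetric finite constellation can be optimal at the exceptional parameters of Theorem 2, or whether the maximizer is unique up to reflection. The structure of exact maximizers for $n\ge2$ is also open.

## References

[1] R. Bustin and S. Shamai, "MMSE of 'bad' codes," *IEEE Trans. Inf. Theory*, vol. 59, 2013. arXiv:1106.1017.

[2] S. Shamai, "From constrained signaling to network interference alignment via an information-estimation perspective," *IEEE Inf. Theory Soc. Newsletter*, vol. 62, 2012.

[3] A. Dytso, R. Bustin, D. Tuninetti, N. Devroye, H. V. Poor, and S. Shamai, "On communication through a Gaussian channel with an MMSE disturbance constraint," *IEEE Trans. Inf. Theory*, vol. 64, no. 1, 2018. arXiv:1603.07628.

[4] J. G. Smith, "The information capacity of amplitude- and variance-constrained scalar Gaussian channels," *Inf. Control*, vol. 18, 1971.

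[5] T. H. Chan, S. Hranilovic, and F. R. Kschischang, "Capacity-achieving probability measure for conditionally Gaussian channels with bounded inputs," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] O. Ozel, E. Ekrem, and S. Ulukus, "Gaussian wiretap channel with amplitude and variance constraints," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[7] L. Zhang, H. Li, and D. Guo, "Capacity of Gaussian channels with duty cycle and power constraints," arXiv:1209.4687, 2012.

[8] Y. Wu and S. Verdú, "Functional properties of minimum mean-square error and mutual information," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[9] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[10] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[11] C. M. Stein, "Estimation of the mean of a multivariate normal distribution," *Ann. Statist.*, vol. 9, 1981.

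[12] W. K. Hayman, *Meromorphic Functions*. Oxford: Clarendon Press, 1964.

[13] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

[14] A. Alvarado, F. Brännström, E. Agrell, and T. Koch, "High-SNR asymptotics of mutual information for discrete constellations with applications to BICM," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[15] A. Girish, S. Shamai, and E. Telatar, "High signal-to-noise ratio asymptotics of entropy-constrained Gaussian channel capacity," arXiv:2601.09864, 2026.
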